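\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\xx}{(x\leftrightarrow\bar x)}

\begin{document}

\begin{center}
{\Large\bf THE NONLOCAL GLUON CONDENSATE IN QCD SUM RULES\\[1mm]
FOR THE $\rho$-MESON AND PION WAVE FUNCTIONS}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the gluon terms of the nonlocal-condensate sum rules for
twist-2 meson wave functions, including the term of the transverse
$\rho$-channel that has so far only been modelled. For the instanton
vacuum, at first order in the density, both terms are found in closed
form to all orders in the field and its derivatives. The calculation uses
a quark Green function that obeys the massless Dirac equation without a
zero-mode projector. It also fixes the model-independent coefficient of
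the three-gluon condensate for every moment. For a weak field with an
arbitrary virtuality distribution we express the transverse term through
an explicit positive kernel. The leading nonlocal correction to the
transverse term has the sign opposite to that of the model of Bakulev and
Mikhailov. A linear estimate, without a new fit, gives
$\vev{\xi^2}^T_\rho\approx0.26$ and $\vev{\xi^2}^L_\rho\approx0.27$ at
1~GeV, in place of their $0.325$ and $0.227$.
\end{abstract}

\section{Introduction}

The twist-2 wave functions (WF's) $\varphi(x)$ of light mesons carry the
long-distance input of hard exclusive amplitudes. In the standard QCD sum
rules (SR's) \cite{svz,cz,bb} for their moments $\vev{\xi^N}$,
$\xi=1-2x$, most condensate terms are concentrated at $x=0,1$. Nonlocal
condensates (NLC's) \cite{mr} spread these terms over a finite range of
$x$. Bakulev and Mikhailov (B\&M) \cite{bm98} built such SR's for the
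$\pi$-, $\rho^L$- and $\rho^T$-channels.

Two gluon terms enter these SR's. The first, $\Phi_G$, is common to all
three channels, while $\Phi'_G$ occurs only in the transverse one. Guided
by the analysis in \cite{m93}, B\&M used the ansatz
\begin{equation}\label{ansatz}
\Phi_G=\frac{A_G}{2M^2}\,\delta(x-\Delta_q)+\xx,\qquad
\Phi'_G=\frac{2A_G}{M^2}\,
 \frac{\theta(\Delta_q<x<1-\Delta_q)}{1-2\Delta_q}.
\end{equation}
Here $\bar x=1-x$, $M^2$ is the Borel parameter,
$A_G=\vev{\alpha_sGG}/(12\pi)\approx10^{-3}$~GeV$^4$, and
$\Delta_q=\lambda_q^2/(2M^2)$, where $\lambda_q^2\approx0.4$~GeV$^2$ is
the vacuum quark virtuality. They obtained
$\vev{\xi^2}^T_\rho=0.325(10)$ with (\ref{ansatz}), but $0.231(8)$ with
the local form $\Phi'_G=2A_G/M^2$. They therefore left the calculation of
the gluon term as an open problem.

To our knowledge the problem has remained open. Later NLC analyses turned
to other SR's and gave $0.296(20)$ \cite{bm01} and, as a preliminary
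value, $0.107(11)$ \cite{pms}. The improved Gaussian model \cite{bp}
concerns the quark NLC's, and Refs.~\cite{mv} concern the perturbative
part. The most recent transverse SR \cite{luo} is local and stops at
dimension 6. Instanton-vacuum calculations of WF's, such as \cite{klz},
are built mainly on the quark zero modes. The exact one-instanton quark
loop has long been known for two local vector currents \cite{ag,ds}, which
corresponds to $N=0$.

Here we obtain the whole $x$-dependence of both gluon terms. The width of
the gluon NLC is set by $\vev{G\nabla^2G}$, which is a combination of
$\vev{fG^3}$ and $\vev{(\nabla_\mu G_{\mu\nu})^2}$ \cite{grozin}. We solve
one problem exactly for each of these two sources of nonlocality. The
first is the instanton field, where $\nabla_\mu G_{\mu\nu}=0$; it was used
to model the NLC's themselves in \cite{dem}. The second is an arbitrary
weak field, where $fG^3$ is negligible. The results are
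Eqs.~(\ref{PhiG}), (\ref{PhiGp}), (\ref{G3}) and (\ref{weak}), and their
derivations are given in the Appendices.

\section{Gluon terms of the generalized sum rules vs the model ansatz}

The SR's of \cite{bm98} have the form
\begin{align}
\sum_{h=\rho,\rho'}(f^L_h)^2\varphi^L_h(x)e^{-m_h^2/M^2}
 &=\int_0^{s_0^L}\!\rho_L^{pert}(x,s)e^{-s/M^2}ds+\Phi_G+Q_L,\label{srL}\\
\sum_{h=\rho,b_1}(f^T_h)^2\varphi^T_h(x)e^{-m_h^2/M^2}
 &=\int_0^{s_0^T}\!\rho_T^{pert}(x,s)e^{-s/M^2}ds+\Phi_G-\Phi'_G+Q_T.
 \label{srT}
\end{align}
The quark NLC terms $Q_{L,T}$ are proportional to
$\alpha_s\vev{\bar qq}^2$, and we do not change them. The SR for $\pi$ and
$A_1$ has the same gluon term as (\ref{srL}). The gluon terms are the
nonperturbative part of the massless quark loop in the vacuum field.

\paragraph{The quark loop.}
We work in Euclidean space with a complex null vector $z$. The light-ray
operator has its ends at $y_{1,2}=l_{1,2}z$, joined by a Wilson line $W$.
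The local current is at $y$. Put
\[
\kappa=z\cdot y,\qquad A=(y-y_1)^2,\qquad B=(y-y_2)^2 .
\]
Let $S$ be the quark propagator, which anticommutes with $\gamma_5$. Let
$\Pi_\pm$ be the chirality projectors, and define
$S_\pm=\frac12\tr_{\rm spin}(\hat zS\Pi_\pm)$. The vertices are
$\hat z\otimes\hat z$ in the $L$ case and
$\gamma_\mu\hat z\otimes\hat z\gamma_\mu$ in the $T$ case. The identities
$\hat z\gamma_\mu\hat z=2z_\mu\hat z$ and
$\gamma_\mu\hat z\Pi_\pm\gamma_\mu=-2\hat z\Pi_\mp$ reduce the two loops
to colour traces:
\begin{equation}\label{loops}
\begin{aligned}
C_L&=-\tfrac12\sum_\pm\vev{\Tr W(y_1,y_2)S_\pm(y_2,y)S_\pm(y,y_1)},\\
C_T&=-\tfrac12\sum_\pm\vev{\Tr W(y_1,y_2)S_\pm(y_2,y)S_\mp(y,y_1)}.
\end{aligned}
\end{equation}

A state of mass $m$ contributes to $C$ a fixed multiple of
$f^2\int dx\,\varphi(x)(z\partial)^2D_m(Y)$. Here
$Y=y-xy_1-\bar xy_2$, so that $Y^2=xA+\bar xB$, and
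$D_m=\int dM^2e^{-M^2Y^2/4-m^2/M^2}/(16\pi^2)$. Thus a term
$\Phi(x,M^2)$ of the SR and the corresponding term of $C$ are related by
a double Laplace transform, a form of the $\alpha$-representation used in
\cite{mr}:
\begin{equation}\label{laplace}
C=\frac{\kappa^2}{512\pi^2}\int_0^\infty\! ds_1ds_2\;
 e^{-(s_1A+s_2B)/4}\,M^2\Phi(x,M^2),\qquad s_1=xM^2,\quad s_2=\bar xM^2 .
\end{equation}
The constant is fixed by the free loop: $C=3\kappa^2/(4\pi^4A^2B^2)$
corresponds to $\Phi=3x\bar xM^2/(2\pi^2)$.

\paragraph{The instanton field.}
For an instanton of size $r$, the known nonzero-mode propagator $S_{nz}$
\cite{bccl} obeys $-\hat\nabla S_{nz}=1-\psi_0\psi_0^\dagger$, where
$\psi_0$ is the normalized zero mode. The projector generates the
condensates \cite{ds,dem}
\begin{equation}\label{spurious}
m\vev{\bar qq}=-n,\qquad m\vev{\bar q\,g\sigma Gq}=-4n/r^2 .
\end{equation}
Here $n=\vev{\alpha_sGG}/(8\pi)=\frac32A_G$ is the total density of
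instantons and anti-instantons. Both quantities (\ref{spurious}) vanish in
the chiral limit of QCD. So $S_{nz}$ cannot be used to define the gluon
terms; it even gives the wrong sign of $\Phi_G$.

There is, however, a bounded non-normalizable spinor $\eta_0$ with
$\hat\nabla\eta_0=\psi_0$. Its profile is that of 't~Hooft's scalar
solution \cite{thooft}. We use
\begin{equation}\label{green}
S=S_{nz}+\psi_0\eta_0^\dagger-\eta_0\psi_0^\dagger,\qquad
-\hat\nabla S=-S\hat\nabla=1 .
\end{equation}
This kernel is gauge covariant, and the vector current built from it is
exactly conserved. Appendix~A shows that rotational covariance and a
condition at infinity determine it uniquely.

Any other Green function differs from (\ref{green}) by a smooth solution
of the homogeneous Dirac equation, that is, by a quark NLC. In the chiral
limit such an NLC first enters the loop through the dimension-6 operator
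$\bar q\gamma_\nu(\nabla_\mu G_{\mu\nu})q$, which vanishes for an
instanton. Hence there is no ambiguity, and no overlap with $Q_{L,T}$,
through dimension 6. Beyond that, (\ref{green}) defines what we call the
gluon term.

Introduce $\Delta=1/(r^2M^2)$, $t=x/\Delta$, $\bar t=\bar x/\Delta$ and
\begin{equation}\label{Ek}
E_k(t)=\int_0^1\! d\alpha\,(4\alpha\bar\alpha)^k
 e^{-t/(4\alpha\bar\alpha)},\qquad E_k'=-E_{k-1},\qquad
 E_k(0)=\frac{(2k)!!}{(2k+1)!!}\quad(k\ge0).
\end{equation}
Our main result, derived in Appendix~B, is the following. {\em To first
order in $n$, the loops (\ref{loops}) with the Green function
(\ref{green}) give exactly}
\begin{align}
\Phi_G&=\frac{3A_G}{2M^2\Delta}\bigl[E_{-1}(t)-E_0(t)\bigr]+\xx,
 \label{PhiG}\\
\Phi'_G&=\frac{A_G}{M^2}\Bigl[1-\tfrac32E_0(t)+\tfrac34E_1(t)
 +\Delta\,\delta(x)\bigl(1-\tfrac32E_1(\bar t)\bigr)\Bigr]+\xx .
 \label{PhiGp}
\end{align}
End-point $\delta$-functions have unit weight. The three functions that
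occur are expressed through Bessel functions:
\begin{equation}\label{bessel}
\begin{gathered}
E_{-1}=\tfrac12e^{-t/2}K_0(t/2),\qquad
E_0=\tfrac t2e^{-t/2}\bigl[K_1(t/2)-K_0(t/2)\bigr],\\
3E_1=2E_0+2t(E_{-1}-E_0).
\end{gathered}
\end{equation}
A distribution of sizes is included by averaging over $r$. With the
single-instanton relation $\lambda_q^2=2/r^2$ \cite{dem} one has
$\Delta=\Delta_q$, and the SR's acquire no new parameter.

The function $3(E_{-1}-E_0)$ is positive, with unit integral and mean
$\vev t=2/5$. So $\Phi_G$ is indeed a smeared end-point term. It is
centred at $x=\frac25\Delta$, however, and has no gap near $x=0$.

\paragraph{The local limit.}
Expanding (\ref{PhiG}) and (\ref{PhiGp}) as distributions in $x$ gives
\begin{equation}\label{local}
\begin{aligned}
\Phi_G&=\frac{A_G}{M^2}\Bigl[\tfrac12\delta(x)
  -\tfrac15\Delta\,\delta'(x)+O(\Delta^2)\Bigr]+\xx,\\
\Phi'_G&=\frac{A_G}{M^2}\Bigl[1+\tfrac25\Delta\,\delta(x)
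  +O(\Delta^2)\Bigr]+\xx .
\end{aligned}
\end{equation}
The leading terms are the known local ones \cite{bb,bm98} in both
channels.

The $O(\Delta)$ terms do not depend on the vacuum model. The only
dimension-6 operator that survives in our problem is $g^3fG^3$, with
$\vev{g^3fG^3}=384\pi^2n/(5r^2)$ in the usual sign convention. Wilson
coefficients do not depend on the field in which they are computed. So in
massless QCD the moments with even $N$ contain
\begin{equation}\label{G3}
\int_0^1\!\xi^N\Phi_G\,dx\supset-\frac{N\vev{g^3fG^3}}{144\pi^2M^4},\qquad
\int_0^1\!\xi^N(\Phi_G-\Phi'_G)\,dx\supset
 -\frac{(N+1)\vev{g^3fG^3}}{144\pi^2M^4}.
\end{equation}
For the accepted positive sign of $\vev{g^3fG^3}$, {\em the leading
nonlocal correction adds weight to the end-points of $\Phi'_G$}. The
ansatz (\ref{ansatz}) removes weight there.

There are three further checks.
\begin{itemize}
\item The coefficient (\ref{G3}) vanishes for two local vector currents,
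as is known \cite{hm}.
\item With $S_{nz}$ in place of $S$, the term $E_{-1}$ drops out of
(\ref{PhiG}). The zeroth moment becomes $-4n/(3M^2)$ plus an exponentially
small remainder. This is the terminating power series of \cite{ag,ds}, and
it equals $(A_G+2m\vev{\bar qq})/M^2$ evaluated with (\ref{spurious}).
\item With $S_{nz}$, the dimension-6 part of the $N$-th transverse moment
is $\frac{32}{15}$ in units of $(N+1)n/(r^2M^4)$. The known mixed
condensate term is $-\frac23(N+1)m\vev{\bar qg\sigma Gq}/M^4$; see
Eq.~(11) of \cite{luo}. By (\ref{spurious}) it accounts for
$\frac{40}{15}$. The remainder, $-\frac8{15}$, is exactly (\ref{G3}).
\end{itemize}
The last check gives the transverse coefficient for all even $N$ without
using $\eta_0$. Ref.~\cite{luo} finds the same $N$-dependence with 96 in
place of 144. Its $\vev{\alpha_sGG}$ coefficient also differs from that of
\cite{bb} for $N>0$. We have not traced the origin of these differences.

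\paragraph{An arbitrary weak field.}
At second order in the field, the vacuum is described by one function
$f_G$:
\[
\vev{G^a_{\mu\nu}(y)G^a_{\mu\nu}(0)}
 =\vev{GG}\int_0^\infty d\nu\,f_G(\nu)\,e^{-\nu y^2/4}.
\]
Appendix~C shows that, {\em to all orders in derivatives},
\begin{equation}\label{weak}
\begin{gathered}
\Phi'_G=\frac{2A_G}{M^2}\int_0^\infty\! d\nu\,f_G(\nu)
 \int_0^\nu\frac{2\nu'd\nu'}{\nu^2}\,
 {\cal K}\Bigl(\frac{\nu'}{xM^2},\frac{\nu'}{\bar xM^2}\Bigr),\\
{\cal K}(a,b)=\int_0^1\!dp\int_0^1\!dq\,
 \frac{[1+a(p-q)]_+\,[1+b(q-p)]_+}{(1+ap\bar q+bq\bar p)^2},
\end{gathered}
\end{equation}
where $[w]_+=\max(w,0)$.

Since $p-q\le p\bar q$ and $q-p\le q\bar p$, the integrand lies between 0
and 1. It tends to zero almost everywhere as $a\to\infty$ or
$b\to\infty$. For $f_G\ge0$, therefore, $\Phi'_G$ lies below its local
value at every $x$ and vanishes at the end-points. This is the kind of
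suppression that (\ref{ansatz}) imitates.

At fixed $x$, the expansion ${\cal K}=1-(a+b)/2+\dots$ gives the relative
correction $-\vev\nu/(3x\bar xM^2)$. The Bianchi identity implies
$\vev\nu\vev{GG}=\vev{(\partial_\mu G^a_{\mu\nu})^2}$. By the field
equations, this correction to the SR is of order
$\alpha_s^2\vev{\bar qq}^2$, one order in $\alpha_s$ beyond $Q_{L,T}$. At
the accuracy of (\ref{srL}) and (\ref{srT}) the leading nonlocality thus
comes from $\vev{fG^3}$, and we use (\ref{PhiG}) and (\ref{PhiGp}) below.

\section{The moments of the gluon terms and of the wave functions}

Repeated integration by parts gives, for even $N$,
\begin{equation}\label{mom}
\int_0^1\!\xi^NE_k(x/\Delta)\,dx=\Delta\sum_{j=0}^N
 \frac{N!\,(2\Delta)^j}{(N-j)!}
 \Bigl[(-1)^jE_{k+j+1}(0)-E_{k+j+1}(1/\Delta)\Bigr].
\end{equation}
This determines all moments of (\ref{PhiG}) and (\ref{PhiGp}). In the
estimates we drop the terms of order $e^{-1/\Delta}$, a factor of $0.007$
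at $\Delta=0.2$. The lowest moments are shown in Table~1.

\begin{center}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l||c|c|c|}\hline
 & Local & B\&M & Here\\ \hline\hline
$\Phi_G$, $N=0$ & $1$ & $1$ & $1$\\ \hline
$\Phi_G$, $N=2$ & $1$ & $(1-2\Delta)^2$
 & $1-\frac85\Delta+\frac{64}{35}\Delta^2$\\ \hline
$\Phi'_G$, $N=0$ & $2$ & $2$ & $2+\frac45\Delta$\\ \hline
$\Phi'_G$, $N=2$ & $\frac23$ & $\frac23(1-2\Delta)^2$
 & $\frac23+\frac45\Delta+\frac{128}{35}\Delta^2
   -\frac{128}{21}\Delta^3$\\ \hline
\end{tabular}\\[2mm]
{\bf Table 1}. Moments of the gluon terms in units of $A_G/M^2$, for
$\Delta=\Delta_q$.
\end{center}

At $\Delta=0.2$ the second moment of $\Phi'_G$ is $0.92$. This lies
outside the interval between the two values tried by B\&M, $0.24$ and
$0.67$. The second moment of $\Phi_G$ rises from $0.36$ to $0.75$. The two
changes partly cancel in (\ref{srT}), so both terms must be replaced
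together.

The change is larger for high moments. Apply Jensen's inequality to the
convex function $[1-2\Delta t]_+^N$ with the weight $3(E_{-1}-E_0)$. For
even $N\ge2$ this gives the exact bound
\begin{equation}
\int_0^1\xi^N\Phi_G\,dx\ \ge\ \frac{A_G}{M^2}
 \bigl[1-\tfrac45\Delta\bigr]_+^N .
\end{equation}
At $\Delta=0.2$ and $N=10$ the last factor is $0.17$, while
(\ref{ansatz}) gives $0.006$. The negligible gluon contribution to the
high moments in \cite{bm98} is thus a consequence of the gap
$x<\Delta_q$ in the ansatz.

We have not refitted the SR's. The effect on the WF's can be estimated
linearly, at fixed thresholds. Let the $N$-th moment of the right-hand
side change by $\delta R_N(\tau)$, where $\tau=1/M^2$. Eliminating the
second resonance, of mass $m_*$, gives for the ground state
\begin{equation}\label{shift}
\delta\bigl(f^2\vev{\xi^N}\bigr)=\frac{e^{m^2\tau}}{m_*^2-m^2}
 \Bigl(m_*^2+\frac{d}{d\tau}\Bigr)\delta R_N .
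\end{equation}
We take $M^2=1$~GeV$^2$ and $\Delta=\Delta_q$. The squared masses of
$\rho$, $b_1$, $A_1$, $\rho'$ are $0.59$, $1.52$, $1.6$, $2.15$~GeV$^2$,
and the pion is massless. The couplings are those of \cite{bm98}:
$f_\pi=0.131$, $f^L_\rho=0.201$ and $f^T_\rho=0.169$~GeV.

As a test, apply (\ref{shift}) to the difference between the two forms of
$\Phi'_G$ used by B\&M. It gives $\delta\vev{\xi^2}^T_\rho=0.095$, while
their full fits differ by $0.325-0.231=0.094$. Inserting the moments of
Table~1 then gives Table~2.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|}\hline
 & B\&M & $\delta(f^2\vev{\xi^2})/f^2$ & $\delta f^2/f^2$ & Here
 & Lattice\\ \hline\hline
$\rho^T$ & $0.231(8)$ $[0.325(10)]$ & $+0.023$ & $-0.038$ & $0.26$
 & $0.245(10)$\\ \hline
$\rho^L$ & $0.227(7)$ & $+0.044$ & $0$ & $0.27$ & $0.262(13)$\\ \hline
$\pi$ & $0.25(1)$ & $+0.048$ & $0$ & $0.30$ & $0.255(9)$\\ \hline
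\end{tabular}\\[2mm]
\parbox{0.9\textwidth}{{\bf Table 2}. Estimates of $\vev{\xi^2}$ at
1~GeV. The transverse shift is applied to the B\&M fit with local
$\Phi'_G$; their fit with (\ref{ansatz}) is in square brackets. The
lattice values $a_2(2~{\rm GeV})=0.101(22)$, $0.132(27)$ \cite{latrho} and
$0.116(20)$ \cite{latpi} are evolved at leading order with
$\alpha_s(1~{\rm GeV})/\alpha_s(2~{\rm GeV})=5/3$, and
$\vev{\xi^2}=\frac15+\frac{12}{35}a_2$.}
\end{center}

The splitting $\vev{\xi^2}^T_\rho-\vev{\xi^2}^L_\rho\approx0.10$ of
\cite{bm98} disappears, and both values are close to the lattice ones. The
pion moment moves away from the lattice value, so its quark terms should
be re-examined in a full fit.

These numbers are only indicative. Taking $1/r=0.6$~GeV in the gluon terms
changes the two $\rho$-meson values to $0.215$ and $0.265$. The shifts
also depend on $M^2$: the test shift $0.095$ is halved at
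$M^2=1.5$~GeV$^2$.

Finally, the region of very small $x$ probes distances comparable to the
separation of instantons, where first order in $n$ is not enough. The
logarithm of $E_{-1}$ at $t\to0$ and the sharp $\delta(x)$ in
(\ref{PhiGp}) come from the long-range tail of $\eta_0$. Our formulas can
be used for the moments $\vev{\xi^N}$, but not for $\vev{x^{-1}}$.

\section{Conclusion}

We have replaced both modelled gluon terms of the NLC SR's by calculated
ones. The results are:
\begin{enumerate}
\item The closed forms (\ref{PhiG}) and (\ref{PhiGp}) for the $\pi$-,
$\rho^L$- and $\rho^T$-channels. They are gauge invariant, respect the
massless Dirac equation, and hold to all orders in the instanton field.
\item The model-independent three-gluon coefficients (\ref{G3}) for all
even moments. The leading nonlocal correction to the transverse gluon term
is opposite in sign to the one assumed before.
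\item The transverse term (\ref{weak}) for any weak vacuum field. It is
suppressed at the end-points, but at leading power this effect is of
higher order in $\alpha_s$.
\item A linear estimate showing that the large difference between the
second moments of $\rho^T$ and $\rho^L$ in \cite{bm98} can be accounted
for by the gluon ansatz.
\end{enumerate}
Beyond dimension 6, the first result relies on the dilute instanton
picture and on the definition (\ref{green}). Finite-density corrections
near the end-points and a full fit of the higher moments remain to be
done.

\appendix
\numberwithin{equation}{section}

\section{The quark Green function in the instanton field}

Set $r=1$ and measure coordinates from the instanton centre. Write
$y=y_\mu\sigma_\mu$ and $\bar y=y_\mu\bar\sigma_\mu$, with
$\sigma_\mu=(i\vec\tau,1)$ and $\bar\sigma_\mu=\sigma_\mu^\dagger$. The
instanton is $\nabla_\mu=\partial_\mu+v^\dagger\partial_\mu v$, where
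\begin{equation}\label{Dv}
u=\frac1{1+y^2},\quad v=\sqrt u\binom1y,\quad P=vv^\dagger,\quad
\nabla_\mu v^\dagger=\partial_\mu v^\dagger(1-P)
 =u^{3/2}\bar\sigma_\mu(-y,\ 1).
\end{equation}
Represent a quark field by a pair $(\eta,\psi)$ of $2\times2$ matrices,
one for each chirality, with the colour index on the left. Then
$\gamma_\mu(\eta,\psi)=(\psi\bar\sigma_\mu,\eta\sigma_\mu)$. Let $\Pi_+$
project on $\eta$; on this component $\hat\nabla^2=\nabla^2$. The result
of \cite{bccl} is
\begin{equation}
S_{nz}=\hat\nabla H_0\Pi_++H_0\hat\nabla\Pi_-,\qquad
H_0(y,y')=\frac{v^\dagger(y)v(y')}{4\pi^2(y-y')^2}.
\end{equation}
Take
\begin{equation}
\psi_0=\frac{u^{3/2}}{\pi},\qquad \eta_0=\frac{\sqrt u\,\bar y}{4\pi}.
\end{equation}
By (\ref{Dv}), $\nabla_\mu\eta_0=u^{3/2}\bar\sigma_\mu/(4\pi)$, so
$\hat\nabla\eta_0=\psi_0$. Together with $\hat\nabla\psi_0=0$ and the
adjoint relations, this proves (\ref{green}).

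{\em Uniqueness.} Consider rotationally covariant Green functions that
anticommute with $\gamma_5$. Require that they differ from $S_{nz}$ by a
bounded kernel which vanishes when both points go to infinity. The
difference $\Omega$ of two such functions solves the homogeneous Dirac
equation in both arguments, one of each chirality.

In its $\Pi_+$ argument, $\Omega$ is a bounded solution of
$\nabla^2\chi=0$. In the singular gauge the potential is $O(|y|^{-3})$, so
$\chi$ tends to a constant. Since $|\chi|^2$ is subharmonic, this constant
determines $\chi$. Hence $\chi=\sqrt u\,\bar y\,c$ with a constant matrix
$c$. The Dirac equation requires
$\bar\sigma_\mu c\,\sigma_\mu=2\tr c=0$. These solutions, and the constant
spinors of the third colour, do not decay and contain no rotational
singlet. So $\Omega$ must decay in its other argument, where it is then
proportional to the singlet $\psi_0$. Covariance gives $\Omega=0$.

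Two consequences of (\ref{Dv}) simplify the loop. First,
$\frac12\tr_{\rm spin}(\hat z\psi_0\eta_0^\dagger)
=u^{3/2}\bar z\,y'\sqrt{u'}/(8\pi^2)$ is the derivative $z\nabla$ of
$\sqrt u\,\bar yy'\sqrt{u'}/(8\pi^2)$, and similarly for the adjoint term.
Therefore
\begin{equation}\label{H}
S_+=(z\nabla)H,\quad S_-=-H(z\overleftarrow\nabla),\quad
H=\frac{1}{4\pi^2}v^\dagger(y)
 \Bigl[\frac1{(y-y')^2}+\frac{P_\infty}2\Bigr]v(y'),
\end{equation}
with $P_\infty={\rm diag}(0,1)$. Second,
$(z\nabla)v^\dagger(y_1)v(y_2)\propto\bar z(y_2-y_1)=0$ on the light ray.
Hence $W(y_1,y_2)=v^\dagger(y_1)v(y_2)$ exactly.

\section{The quark loop in the instanton field}

Split the local current into the points $y_{3,4}=y+l_{3,4}z$, joined by a
Wilson line. Covariant derivatives along $z$ then become
$\partial_i=\partial/\partial l_i$. From (\ref{loops}) and (\ref{H}),
\begin{equation}\label{ops}
C_L=-\tfrac12(\partial_1\partial_3+\partial_2\partial_4){\cal E},\qquad
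C_T=\tfrac12(\partial_1\partial_2+\partial_3\partial_4){\cal E}
\qquad\mbox{at }l_3=l_4=0,
\end{equation}
to be integrated over the centre $y_0$ with the density $n$. An
anti-instanton interchanges $S_+$ and $S_-$ and gives the same result.
With $y_{ij}=y_i-y_j$ and $l_{ij}=l_i-l_j$,
\begin{equation}
{\cal E}=\Tr W_{12}H_{23}W_{34}H_{41}=\frac1{16\pi^4}\Bigl[
 \frac{T_0}{y_{14}^2y_{23}^2}+\frac{T_1}{2y_{23}^2}
 +\frac{T_2}{2y_{14}^2}+\frac{T_3}4\Bigr],
\end{equation}
\begin{align*}
T_0&=\Tr P_1P_2P_3P_4=2-y_{14}^2u_1u_4-y_{23}^2u_2u_3
      +4\kappa^2l_{12}l_{43}u_1u_2u_3u_4,\\
T_1&=\Tr P_1P_2P_3P_4P_\infty=2-u_1-u_4-y_{23}^2u_2u_3
      +2\kappa(l_{12}u_1-l_{43}u_4)u_2u_3,\\
T_3&=\Tr P_1P_2P_\infty P_3P_4P_\infty
    =2-\textstyle\sum_iu_i+u_1u_3+u_2u_4 .
\end{align*}
The trace $T_2$ is the mirror image of $T_1$ under $1\leftrightarrow2$,
$3\leftrightarrow4$.

To obtain $T_0$, write $P_i=(1+\hat N_i)/2$ with five-dimensional Dirac
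matrices and unit vectors $N_i$. These obey
$N_i\cdot N_j=1-2y_{ij}^2u_iu_j$. Then use $y_{12}^2=y_{34}^2=0$ and
$y_{14}^2y_{23}^2-y_{13}^2y_{24}^2=4\kappa^2l_{12}l_{43}$.

For $T_1$, start from
$T_1=u_1u_2u_3u_4\tr\,y_1(1+\bar y_1y_2)(1+\bar y_2y_3)
(1+\bar y_3y_4)\bar y_4$ and use
\begin{gather*}
y_1(1+\bar y_1y_2)=y_2/u_1+l_{12}z,\qquad
(1+\bar y_3y_4)\bar y_4=\bar y_3/u_4+l_{43}\bar z,\\
2l_{12}\,(z\cdot y_2)\,u_1u_2=u_2-u_1,\qquad
2l_{43}\,(z\cdot y_3)\,u_3u_4=u_3-u_4,\qquad z\cdot y_{32}=\kappa .
\end{gather*}
The same relations give $T_3$, because the lower right block of $P_1P_2$
is $1-u_2+l_{12}u_1u_2\,z\bar y_2$.

{\em Integration over the centre.} Let $[\dots]=\pi^{-2}\int d^4y_0\dots$
and
\[
e_k(A)=\int_0^1\frac{(\alpha\bar\alpha)^k\,d\alpha}{1+\alpha\bar\alpha A},
\qquad e_0=1-Ae_1 .
\]
The function $1/u$ is linear on a light ray, so $u_1u_2$ is the average of
$u^2$ over the segment from $y_1$ to $y_2$. One Feynman parameter then
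gives
\begin{equation}\label{ints}
\begin{gathered}
{}[u_iu_j]=I(y_{ij}^2),\quad I'=-e_1;\qquad
2\kappa l_{12}[u_1u_2u_3]=J(y_{23}^2)-J(y_{13}^2),\quad J'=\tfrac12e_0;\\
2\kappa l_{12}[u_1u_2u_3^2]=e_0(y_{13}^2)-e_0(y_{23}^2).
\end{gathered}
\end{equation}
The operators (\ref{ops}) annihilate any term that depends on only one of
the pairs $(1,4)$ and $(2,3)$. This removes the divergent constant in $I$.

The term $u_1+u_4$ of $T_1$ leaves a conditionally convergent integral,
which we cut off with a large sphere to preserve rotational invariance. By
Gauss's theorem $[u_i]={\rm const}-Y_i^2/2$, where $Y_i$ is measured from
the centre of the sphere. On this term (\ref{ops}) acts through
$\partial_1-\partial_4$. So $[u_1+u_4]$ may be replaced by $-y_{14}^2/4$,
wherever the sphere is centred.

In the last term of $T_0$, the product $u_3u_4$ is symmetric in $l_3,l_4$.
Its derivatives cancel in (\ref{ops}), and the last formula of
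(\ref{ints}) is sufficient.

Subtract the free loop and write $C=n\kappa^2c/(32\pi^2)$. For $i=1,2$ and
$j=3,4$ we have $\partial_jy_{ij}^2=-\partial_iy_{ij}^2=2\kappa$. The
contributions to $c$ are listed below. Each must be supplemented by
$(A\leftrightarrow B)$; the term in the second row is its own mirror
image.
\begin{center}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|c|c|c|}\hline
Term of $16\pi^4[{\cal E}]$ & $c_L$ & $c_T$\\ \hline
$-\dfrac{I(y_{14}^2)}{y_{23}^2}$
 & $-\dfrac{8e_1(A)}{B^2}$ & $-\dfrac{8e_1(A)}{B^2}$\\
$\dfrac{4\kappa^2l_{12}l_{43}[u_1u_2u_3u_4]}{y_{14}^2y_{23}^2}$
 & $\dfrac{4e_1(A)}{B^2}+\dfrac{4e_1'(A)}B$
 & $\dfrac{4e_1(A)}{B^2}-\dfrac{4e_1(A)}{AB}$\\[1mm] \hline
$\dfrac{y_{14}^2}{8y_{23}^2}$ & $-\dfrac1{B^2}$ & $-\dfrac1{B^2}$\\
$-\dfrac{J(y_{13}^2)+J(y_{24}^2)}{2y_{23}^2}$
 & $\dfrac{e_0(A)+e_0(B)}{B^2}-\dfrac{e_0'(A)+e_0'(B)}B$
 & $\dfrac{e_0(A)+e_0(B)}{B^2}$\\
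$\frac14I(y_{24}^2)$ & $-e_1'(B)$ & $0$\\ \hline
\end{tabular}
\end{center}
The first two rows are the result for $S_{nz}$, used in the checks of
Section~2. In the sum for $c_L$, the terms that depend on $B$ alone cancel
because $e_1=(1-e_0)/B$. With $U=e_0-4e_1$ we find
\begin{equation}\label{cLT}
\begin{aligned}
c_L&=\frac{U(A)}{B^2}-\frac{U'(A)}B+(A\leftrightarrow B),\\
c_T&=\frac{U(A)}{B^2}-\frac{4e_1(A)}{AB}-\frac{e_1(B)}B
 +(A\leftrightarrow B).
\end{aligned}
\end{equation}

{\em Laplace inversion.} Define $\tilde f$ by
$f(A)=\frac14\int_0^\infty dt\,e^{-tA/4}\tilde f(t)$. Then $d/dA\to-t/4$,
and
\[
1\to4\delta(t),\quad \frac1A\to1,\quad \frac1{A^2}\to\frac t4,\quad
e_0\to4E_{-1},\quad e_1\to E_0,\quad \frac{e_1}A\to\frac Z4,
\]
where $Z=\frac23-E_1$. Equation~(\ref{laplace}) becomes
$M^2\Phi=n\,\tilde c(t,\bar t)$. With $F=E_{-1}-E_0$, Eq.~(\ref{cLT})
gives
\[
\tilde c_L=(t+\bar t)F(t)+(t\leftrightarrow\bar t),\qquad
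\tilde c_L-\tilde c_T=tF(t)+Z(t)+\delta(t)Z(\bar t)
 +(t\leftrightarrow\bar t).
\]
Since $tF=\frac32E_1-E_0$, these are (\ref{PhiG}) and (\ref{PhiGp}).

To verify this relation and the rest of (\ref{bessel}), substitute
$4\alpha\bar\alpha=\cosh^{-2}\theta$ in (\ref{Ek}). Then $E_{-1}$ is the
standard integral for $K_0$, and $E_0$ follows from $E_0'=-E_{-1}$. The
relation for $E_1$ is the vanishing of the integral of
$\partial_\theta(\tanh\theta\,\cosh^{-2}\theta\;e^{-t\cosh^2\theta})$.

\section{The transverse term at second order in the field}

Put $S_5=(S_+-S_-)/2$. By (\ref{loops}),
$C_L-C_T=-2\vev{\Tr WS_5(y_2,y)S_5(y,y_1)}$. Since $S_5$ vanishes for a
free quark, we need it only to first order and may set $W=1$.

Let $\nabla=\partial+{\cal A}$, with ${\cal A}_\mu$ a plane wave of
momentum $k$, and let $X_i=y_i-y$. Combining the two free propagators with
a Feynman parameter $\alpha$ gives
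\[
S_5(y_i,y)=-S_5(y,y_i)=\frac{\pm i}{32\pi^2}\,\epsilon(z,X_i,{\cal A},k)
 \int_0^\infty\! d\omega\int_0^1\! d\alpha\;
 e^{-\omega X_i^2/4-\alpha\bar\alpha k^2/\omega+ik(y+\alpha X_i)} .
\]
This is gauge invariant, and the overall sign cancels in the product. We
may therefore take
$\vev{A^a_\mu(w)A^b_\nu(0)}=\delta^{ab}\delta_{\mu\nu}
\int d\nu\,h(\nu)e^{-\nu w^2/4}$. Using
$-\partial^2e^{-\nu w^2/4}=\partial_\nu(\nu^2e^{-\nu w^2/4})$, one finds
\begin{equation}\label{h}
h(\nu)=\frac{\vev{GG}}{48}\int_\nu^\infty\frac{f_G(\nu')}{\nu'^2}\,d\nu'.
\end{equation}

The $k$-integral is Gaussian. Use $\Tr t^at^a=4$,
$\epsilon(z,X,\mu,\nu)^2=-2\kappa^2$, and the fact that $X_1-X_2$ is
parallel to $z$. Comparison with (\ref{laplace}) gives
\begin{equation}\label{Kdef}
M^2\Phi'_G=\frac{16\alpha_s}\pi\int d\nu\,\nu h(\nu)\,{\cal K},\qquad
{\cal K}=\int\frac{d\omega_1d\alpha_1d\omega_2d\alpha_2}{(\nu R)^3}
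 \prod_{i=1}^2\delta(s_i-\hat s_i),
\end{equation}
where
\[
R=\frac1\nu+\sum_i\frac{\alpha_i\bar\alpha_i}{\omega_i},\qquad
\hat s_1A+\hat s_2B=\omega_1A+\omega_2B
 +\frac{(\alpha_1X_1-\alpha_2X_2)^2}R .
\]

Set $g_i=\omega_i/\bar\alpha_i$ and $g_i'=\omega_i/\alpha_i$. The last
quadratic form is the minimum over $w_1,w_2$ of
\[
\sum_i\bigl[g_i(y_i-w_i)^2+g'_i(w_i-y)^2\bigr]+\nu(w_1-w_2)^2 .
\]
The measure in (\ref{Kdef}) becomes $g_1g_1'g_2g_2'\,V^{-3}d^4g$, with
$V=(g_1+g_1'+\nu)(g_2+g_2'+\nu)-\nu^2$.

Regard $g_i$, $g_i'$ and $\nu$ as conductances of a bridge circuit. Hold
$y$ at unit potential and ground $y_1$ and $y_2$. Then $\hat s_i$ is the
current into $y_i$. Let $p$ and $q$ be the potentials at $w_1$ and $w_2$,
and put $j=\nu(p-q)$. Kirchhoff's equations give
\[
g_1=\frac{s_1}p,\quad g_1'=\frac{s_1+j}{\bar p},\quad
g_2=\frac{s_2}q,\quad g_2'=\frac{s_2-j}{\bar q},\qquad
V=\frac{s_1s_2+\nu(s_2p\bar q+s_1q\bar p)}{p\bar p\,q\bar q}.
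\]
The Jacobian is $d^4g=V\,ds_1ds_2\,dp\,dq/(p\bar pq\bar q)$. The
conditions $g_i'>0$ produce the brackets $[\dots]_+$. Thus ${\cal K}$ is
the kernel in (\ref{weak}), with $a=\nu/s_1$ and $b=\nu/s_2$. Inserting
(\ref{h}) into (\ref{Kdef}) proves (\ref{weak}).

As a check, take the perturbative gluon, $h=1/(16\pi^2)$ for $\nu<\mu^2$.
At large $\nu$ the corners $p,q\to0$ and $p,q\to1$ dominate. Each
contributes $\frac1{a+b}(\frac1{2a}+\frac1{2b})$, so
${\cal K}\to1/(ab)$. The logarithmic part of $-\Phi'_G$ is then the free
term multiplied by $(\alpha_sC_F/2\pi)\ln(M^2/\mu^2)$. This is the known
logarithm of the transverse spectral density \cite{bb}.\footnote{The
longitudinal density has no such logarithm, because the vector current is
conserved. The one printed in Appendix~B of \cite{bm98} should be omitted;
a corrected density is used in \cite{pms}.}

\end{document}
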